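\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Vb}{\bar V}
\newcommand{\Efew}{\mathcal E_{\mathrm{few}}}
\newcommand{\Eres}{\mathcal E_{\mathrm{res}}}
\numberwithin{equation}{section}

\title{A short proof of Anderson-Bernoulli localization\\
at large disorder on the 2D lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linjun Li showed that a strong symmetric Bernoulli potential on $\Z^2$ localizes
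the whole spectrum, apart from small neighborhoods of finitely many energies. We
give a short proof whose only outside input is a standard fact about subcritical
percolation. The Wegner estimate is obtained by revealing the potential in
layers and flipping single sites, without Sperner's lemma and with an elementary
cone estimate in place of the unique continuation theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main result}
Let $\Vb\ge1$, and let $V(x)$, $x\in\Z^2$, be independent random variables, each
equal to $0$ or $\Vb$ with probability $\frac12$. Writing $y\sim x$ for the four
nearest neighbors of $x$, we consider
\[
 H=-\Delta+V,\qquad \Delta u(x)=-4u(x)+\sum_{y\sim x}u(y).
\]
Since $\|-\Delta-4\|_{\ell^2\to\ell^2}\le4$, the spectrum $\sigma(H)$ lies in
$[0,8]\cup[\Vb,\Vb+8]$. Our purpose is to reprove the following result,
which is \cite[Theorem 1.1]{Li}.

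\begin{theorem}[Main theorem]\label{thm:main}
There are finitely many energies $\lambda^{(1)},\dots,\lambda^{(n)}\in[0,8]$,
independent of $\Vb$, with the following property. Put
\[
 Y_{\Vb}=\bigcup_{i=1}^n
 \big[\lambda^{(i)}-\Vb^{-\frac14},\lambda^{(i)}+\Vb^{-\frac14}\big],
 \qquad
 \widetilde{Y_{\Vb}}=\{\Vb+8-\lambda:\lambda\in Y_{\Vb}\}.
\]
If $\Vb$ is large enough, then almost surely, for all
$\lambda\in\sigma(H)\setminus(Y_{\Vb}\cup\widetilde{Y_{\Vb}})$, every
polynomially bounded solution $u:\Z^2\to\R$ of $Hu=\lambda u$ decays
exponentially.
\end{theorem}

\begin{rem}
As in \cite{Li}, the $\lambda^{(i)}$ are Dirichlet eigenvalues of $-\Delta$ on
connected sets of bounded size; see Definition \ref{def:energies}.
\end{rem}

For single-site laws with a bounded density, localization at large disorder goes
back to Fr\"ohlich and Spencer \cite{FS} and to Fr\"ohlich, Martinelli, Scoppola
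and Spencer \cite{FMSS}. Carmona, Klein and Martinelli \cite{CKM} allowed
H\"older continuous laws. These proofs rest on a Wegner estimate, that is, a
bound on the probability that a box has an eigenvalue very near a given energy.
It is derived from the regularity of the law, which a Bernoulli law does not have.

Bourgain \cite{Bou} and Bourgain and Kenig \cite{BK} proved a Wegner estimate
inside the induction on scales, using Sperner's lemma and the influence of many
``free'' sites on an eigenvalue. For the lattice model this calls for a discrete
unique continuation theorem. Such theorems, and with them localization near the
bottom of the spectrum, are due to Ding and Smart \cite{DS} in dimension two, to
Li and Zhang \cite{LZ} in dimension three, and to Li, Liu and Zhang \cite{LLZ}
in every dimension.

The proof of Theorem \ref{thm:main} in \cite{Li}, the only one we know, belongs
to this line of work. It needs a unique continuation theorem that is uniform in
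$\Vb$, a cutting procedure to match the eigenvalues of different potentials, a
Sperner lemma for products of directed graphs, and an induction that carries
random sets of frozen sites. The passage to eigenfunctions is then quoted from
\cite[Section 7]{BK}. None of these is used below.

To state the estimate that we propagate through the scales, let $|x|$ be the sup
norm on $\Z^2$, let $Q_L(x)=\{y:|y-x|\le L\}$, and let $\|u\|_S=\sup_S|u|$.
Throughout the paper,
\[
 \theta=\Vb+8 .
\]

\begin{defn}
A site $x$ is \emph{$(L,m)$-good} at energy $\lambda$ if every $u:\Z^2\to\R$
satisfies
\begin{equation}\label{eq:good}
 |u(x)|\le\theta^{\sqrt L}\,\|(H-\lambda)u\|_{Q_L(x)}
          +\theta^{-mL}\,\|u\|_{Q_L(x)} .
\end{equation}
Otherwise it is \emph{$(L,m)$-bad}.
\end{defn}

This property depends only on $V|_{Q_L(x)}$, and its probability does not depend
on $x$.

\begin{theorem}\label{thm:msa}
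There exist $\lambda^{(1)},\dots,\lambda^{(n)}\in[0,8]$, an integer $L_0\ge2$
and $m\in(0,\frac12]$ such that, with $L_{k+1}=L_k^{30}$, the bound
\begin{equation}\label{eq:msa}
 \Prob\big[\text{$0$ is $(L_k,m)$-bad at $\lambda$}\big]
 \le\exp\big(-L_k^{1/40}\big)\qquad\text{for all }k\ge0
\end{equation}
holds for all large enough $\Vb$ and all $\lambda\in[0,8]\setminus Y_{\Vb}$.
\end{theorem}

\begin{prop}\label{prop:energy}
Fix $\Vb\ge1$, $L_0\ge2$, $m\in(0,\frac12]$ and $I\subset[0,8]$, and suppose that
\eqref{eq:msa} holds for every $\lambda\in I$. Then almost surely, for all
$\lambda\in I$, every polynomially bounded solution of $Hu=\lambda u$ satisfies
$\sup_x\theta^{m|x|/10}|u(x)|<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:msa} and
Proposition \ref{prop:energy}]
The two results cover $[0,8]\setminus Y_{\Vb}$. For the upper band we use the
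same symmetry as \cite{Li}. If $Hu=\lambda u$ and
$\tilde u(x)=(-1)^{x_1+x_2}u(x)$, then
\[
 (-\Delta+\Vb-V)\tilde u=(\Vb+8-\lambda)\tilde u .
\]
The potential $\Vb-V$ has the same law as $V$, and
$\lambda\mapsto\Vb+8-\lambda$ maps $[\Vb,\Vb+8]\setminus\widetilde{Y_{\Vb}}$
onto $[0,8]\setminus Y_{\Vb}$.
\end{proof}

\subsection{Outline}
We use the multi-scale scheme of \cite{FS} and of von Dreifus and Klein
\cite{vDK}, and we start it by percolation, an idea taken from \cite{Li}. The
new part is the Wegner estimate, Proposition \ref{prop:wegner}.

Suppose that \eqref{eq:msa} is known at scale $\ell$, and let $L=\ell^{30}$.
Typically at most $\ell^3$ sites of $Q_{2L}(0)$ are bad at scale $\ell$. We
choose a periodic family $X_0$ of vertical strips that misses these sites, and
narrow the strips repeatedly to obtain $X_0\supset X_1\supset\dots\supset X_J$.
A \emph{$j$-quasimode} solves $Hu=\lambda u$ exactly off $X_j$, and on $X_j$ has
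an error that is small \emph{compared with the size of $u$ on $X_j$}. The largest
dimension $d_j$ of a space of $j$-quasimodes is non-increasing in $j$ and at
most $\ell^3$, while a resonance forces $d_J\ge1$. So a resonance produces a long
run of indices on which $d_j$ is constant and positive.

Such a run is unlikely. Once the potential off $X_{j+1}$ is revealed, we can name
$4\ell+2$ unrevealed sites with the following property: if the run goes on for
$\ell$ more indices, then flipping one of these sites would have ended it. Each
block of $\ell$ indices therefore ends the run with probability at least
$1/(4\ell+3)$, and a long run contains $\ell^2$ blocks.

The closest earlier arguments are those of Imbrie \cite{Imb}, for potentials with
a large number of values, and of Liu, Shi and Zhang \cite{LSZ}, for Bernoulli
perturbations of a hierarchical potential. The plan of lowering a count of
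resonant states through one influential site per layer, found by a cone estimate,
is theirs. Their layers have geometrically growing radii, which leaves
logarithmically many trials. We measure both the error and the effect of a flip
against the size of $u$ in the current layer. This allows layers of constant
width and polynomially many trials, so a small chance of success per trial is
enough. Moreover, we compare only dimensions and never follow an eigenvalue. The
direction in which eigenvalues move under a flip, which is the reason for the
cutting procedure and the generalized Sperner lemma in \cite{Li}, plays no role.

\subsection{Notations}
We abbreviate $Q_L=Q_L(0)$ and $\|u\|=\|u\|_{\Z^2}$, with $\|u\|_\emptyset=0$.
The $\ell^2$ norm is $\|u\|_{\ell^2}$. The Dirichlet restrictions of $H$ and
$-\Delta$ to a finite set $S$ are $H_S$ and $(-\Delta)_S$. In Sections
\ref{sec:initial}--\ref{sec:larger} an energy $\lambda\in[0,8]$ is fixed, and we
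write $A=A_V=H-\lambda$. Thus
\begin{equation}\label{eq:A}
 Au(x)=(4+V(x)-\lambda)u(x)-\sum_{y\sim x}u(y),\qquad
 |4+V(x)-\lambda|\le\Vb+4,
\end{equation}
and $\|Au\|\le\theta\|u\|$. The phrase ``$\ell$ is large'' means that $\ell$
exceeds a numerical constant. Because $\theta\ge9$, this constant never depends
on $\Vb$ or $\lambda$.

We will use the following observation three times. Let $s,N\ge1$ be integers,
$B\ge0$ and $0\le\tau\le\frac12$. If $|u(y)|\le B+\tau\|u\|_{Q_s(y)}$ for all
$y\in Q_{(N-1)s}(x)$, then
\begin{equation}\label{eq:iterate}
 |u(x)|\le2B+\tau^N\|u\|_{Q_{Ns}(x)} .
\end{equation}
Indeed, $b_i=\|u\|_{Q_{is}(x)}$ satisfies $b_i\le B+\tau b_{i+1}$ for $0\le i<N$.

\subsection*{Organization of remaining text}
Section \ref{sec:initial} treats the first scale and Section \ref{sec:wegner}
the Wegner estimate. Theorem \ref{thm:msa} is proved in Section \ref{sec:larger},
and Proposition \ref{prop:energy} in Section \ref{sec:energy}.

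\section{Initial scale}\label{sec:initial}
\subsection{Site percolation}
Let $C(y)$ be the connected component of $y$ in $\{V=0\}$, with $C(y)=\emptyset$
if $V(y)=\Vb$. The critical probability of site percolation on $\Z^2$ is strictly
larger than $\frac12$ (see \cite{GS}), and the radius of a subcritical cluster has
an exponential tail \cite{Men,AB}. This gives the one result that we quote.

\begin{prop}\label{prop:perc}
There is $c_0>0$ such that $\Prob[C(0)\not\subset Q_s]\le e^{-c_0s}$ for every
integer $s\ge1$.
\end{prop}

\subsection{Initial scale analysis}
\begin{defn}\label{def:energies}
Given a large integer $r$, let $L_0=r^5$ and $m_0=L_0^{-1/4}$. Let
$\lambda^{(1)},\dots,\lambda^{(n)}\in[0,8]$ list the eigenvalues of all the
matrices $(-\Delta)_S$ with $S\subset Q_r$ nonempty and connected.
\end{defn}

\begin{prop}\label{prop:initial}
Let $r$ be large, let $\Vb$ be large enough in terms of $r$, and let
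$\lambda\in[0,8]\setminus Y_{\Vb}$. Then $0$ is $(L_0,m_0)$-bad with probability
at most $\exp(-L_0^{1/40})$.
\end{prop}

\begin{proof}
Outside an event of probability $|Q_{L_0}|e^{-c_0(r-2)}\le\exp(-L_0^{1/40})$, we
have $C(y)\subset Q_{r-2}(y)$ for all $y\in Q_{L_0}$. Assume this. Take any $u$,
put $\eta=\|Au\|_{Q_{L_0}}$, and let $y\in Q_{L_0-r}$. We claim that
\begin{equation}\label{eq:cluster}
 |u(y)|\le\theta\eta+\theta^{-\frac12}\|u\|_{Q_r(y)} .
\end{equation}
By \eqref{eq:A}, each $z\in Q_{r-1}(y)$ with $V(z)=\Vb$ satisfies
\[
 |u(z)|\le M:=\frac{\eta+4\|u\|_{Q_r(y)}}{\Vb-4}.
\]
This proves \eqref{eq:cluster} if $V(y)=\Vb$. Otherwise let $S=C(y)$. The
neighbors of $S$ outside $S$ lie in $Q_{r-1}(y)$ and carry the potential $\Vb$.
So $((-\Delta)_S-\lambda)(u|_S)$ is bounded by $\eta+4M$ at each of the at most
$4r^2$ sites of $S$. The eigenvalues of $(-\Delta)_S$ are among the
$\lambda^{(i)}$, hence at distance at least $\Vb^{-1/4}$ from $\lambda$.
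Therefore $|u(y)|\le2r\Vb^{1/4}(\eta+4M)$, which gives \eqref{eq:cluster} for
large $\Vb$.

Now \eqref{eq:iterate} with $s=r$ and $N=r^4$ yields
$|u(0)|\le2\theta\eta+\theta^{-r^4/2}\|u\|_{Q_{L_0}}$. Since
$2\theta\le\theta^{\sqrt{L_0}}$ and $r^4/2\ge r^{15/4}=m_0L_0$, the origin is
$(L_0,m_0)$-good.
\end{proof}

\section{Wegner estimate}\label{sec:wegner}
\subsection{Auxiliary lemmas}
The first lemma is the well-known cone property; compare \cite{LZ,Imb,LSZ}. For a
site $x$, a direction $\varsigma\in\{1,-1\}$ and an integer $s\ge0$, let
\begin{align*}
 \Gamma^\varsigma_s(x)&=\{y:\ \varsigma(y_1-x_1)\in\{s,s+1\},\ |y_2-x_2|\le s\},\\
 T^\varsigma_s(x)&=\{y:\ 1\le\varsigma(y_1-x_1)\le s,\ |y_2-x_2|\le s\}.
\end{align*}

\begin{lemma}\label{lem:cone}
Every $u:\Z^2\to\R$ satisfies
$|u(x)|\le\theta^s\big(\|u\|_{\Gamma^\varsigma_s(x)}+\|Au\|_{T^\varsigma_s(x)}\big)$.
In particular, a finitely supported solution of $Au=0$ is zero.
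\end{lemma}

\begin{proof}
Write $\Gamma_i=\Gamma^\varsigma_i(x)$, $b_i=\|u\|_{\Gamma_i}$ and
$\eta=\|Au\|_{T^\varsigma_s(x)}$. Let $i<s$ and
$z\in\Gamma_i\setminus\Gamma_{i+1}$. The site $y=z+(\varsigma,0)$ lies in
$T^\varsigma_s(x)$. It also lies in $\Gamma_{i+1}$, as do its three neighbors
other than $z$. So \eqref{eq:A} at $y$ gives $|u(z)|\le(\Vb+7)b_{i+1}+\eta$.
Hence $b_i+\eta\le\theta(b_{i+1}+\eta)$, and we iterate from $|u(x)|\le b_0$.
\end{proof}

The second lemma enlarges a space of approximate solutions by one dimension.

\begin{lemma}\label{lem:enlarge}
Let $x\in X\subset\Z^2$, $0<\beta\le1$ and $\varepsilon>0$. Let $U$ be a linear
space of finitely supported functions, and let $v$ be finitely supported with
$\|v\|_X=1$. Assume that
\begin{enumerate}
\item $|v(x)|\ge\beta$, and $|u(x)|\le\frac\beta2\|u\|_X$ for all $u\in U$;
\item $\|Au\|\le\frac{\beta\varepsilon}7\|u\|_X$ for all $u\in U\cup\{v\}$.
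\end{enumerate}
Then $v\notin U$, and $\|Aw\|\le\varepsilon\|w\|_X$ for all $w\in U+\R v$.
\end{lemma}

\begin{proof}
The first assumption gives $v\notin U$. For $w=u+cv$ it also gives
\[
 \beta|c|\le|w(x)|+\tfrac\beta2\|u\|_X\le\|w\|_X+\tfrac\beta2(\|w\|_X+|c|).
\]
So $|c|\le3\beta^{-1}\|w\|_X$ and $\|u\|_X\le4\beta^{-1}\|w\|_X$. By the second
assumption,
$\|Aw\|\le\frac{\beta\varepsilon}7(\|u\|_X+|c|)\le\varepsilon\|w\|_X$.
\end{proof}

\subsection{Proof of the Wegner estimate}
\begin{prop}[Wegner estimate]\label{prop:wegner}
Let $\ell$ be a large integer, $L=\ell^{30}$, $m\ge\frac12\ell^{-1/4}$,
$\Vb\ge1$ and $\lambda\in[0,8]$. Define two events:
\begin{itemize}
\item $\Efew$: at most $\ell^3$ sites of $Q_{2L}$ are $(\ell,m)$-bad;
\item $\Eres$: some $v$ supported in $Q_L$ satisfies
      $\|Av\|<\theta^{-\ell^{12}}\|v\|$.
\end{itemize}
Then $\Prob[\Efew\cap\Eres]\le e^{-\ell/6}$.
\end{prop}

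\begin{proof}
Good and bad will refer to $(\ell,m)$. All events in the proof depend only on
$V|_{Q_{3L}}$, so we regard them as subsets of $\{0,\Vb\}^{Q_{3L}}$. Put
\[
 \Lambda=Q_{2L},\quad J=\ell^6,\quad R=\ell^{11},\quad
 \varepsilon=\tfrac12\theta^{-\sqrt\ell},\quad
 \delta=\theta^{-2\sqrt\ell},\quad\beta=\tfrac12\theta^{-\ell}.
\]
As $\ell$ is large,
\begin{equation}\label{eq:constants}
 \theta^{-m\ell}\le\tfrac\delta2,\qquad
 \theta\delta\le\tfrac\varepsilon7,\qquad
 \theta\delta^\ell\le\tfrac{\beta\varepsilon}7,\qquad
 \theta|\Lambda|\delta^\ell\le\beta .
\end{equation}

For $a\in\{1,\dots,R\}$ and $0\le j\le J$, let
\[
 Z=\{x:\ x_1\equiv a\text{ or }a+1\ (\mathrm{mod}\ R)\},\qquad
 X_j=\{x:\ \dist(x,Z)\le(J-j)\ell\}.
\]
Then $X_0\supset\dots\supset X_J=Z$, and $Q_\ell(x)\subset X_j$ whenever
$x\in X_{j+1}$. Let $\mathcal G_a$ be the event that $\Efew$ holds and all sites
of $X_0\cap\Lambda$ are good. A given site lies in $X_0$ for at most $2\ell^7+2$
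values of $a$, and $\ell^3(2\ell^7+2)<R$. Hence $\Efew=\bigcup_a\mathcal G_a$.
Fix $a$, and write $\|u\|_j=\|u\|_{X_j}$.

Call $u$ a \emph{$j$-quasimode} of $V$ if $u$ is supported in $\Lambda$ and
\[
 A_Vu=0\ \text{ on }\Z^2\setminus X_j,\qquad \|A_Vu\|\le\varepsilon\|u\|_j .
\]
Let $d_j(V)$ be the largest dimension of a linear space consisting of
$j$-quasimodes of $V$. Every $(j+1)$-quasimode is a $j$-quasimode, so $d_j(V)$
is non-increasing in $j$. A nonzero $j$-quasimode has $\|u\|_j>0$, by the last
statement of Lemma \ref{lem:cone}.

\begin{cla}\label{cla:decay}
If $V\in\mathcal G_a$, then $d_0(V)\le\ell^3$, and every $j$-quasimode of $V$
satisfies $\|u\|_{i+1}\le\delta\|u\|_i$ for $0\le i<j$.
\end{cla}

\begin{proof}[Proof of the claim]
By \eqref{eq:good} and \eqref{eq:constants}, a $j$-quasimode satisfies
\[
 |u(x)|\le\tfrac12\|u\|_j+\tfrac\delta2\|u\|_{Q_\ell(x)}
\]
at each good site $x$. So a nonzero $0$-quasimode cannot attain its maximal
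modulus at a good site. Restriction to the bad sites of $\Lambda$ is thus
injective on any space of $0$-quasimodes, and $d_0(V)\le\ell^3$. Taking the
maximum over $x\in X_{i+1}\cap\Lambda$ gives
$\|u\|_{i+1}\le\frac12\|u\|_{i+1}+\frac\delta2\|u\|_i$, which is the second
assertion.
\end{proof}

\begin{cla}\label{cla:start}
If $V\in\Eres$, then $d_J(V)\ge1$.
\end{cla}

\begin{proof}[Proof of the claim]
Take $v$ supported in $Q_L$ with $\|v\|=1$ and
$\gamma:=\|Av\|<\theta^{-\ell R}$. We correct $v$ to an exact solution off $Z$.
Number the columns of $\Z^2$ by $x_1$, and define $w$ separately on each period
$a'+1\le x_1\le a'+R$, where $a'\equiv a\pmod R$. Set $w=0$ on the columns
$a'+1$ and $a'+2$. The equation $Aw=Av$ on the columns $a'+2,\dots,a'+R-1$ then
determines $w$ successively on the columns $a'+3,\dots,a'+R$. In this way
$Aw=Av$ off $Z$.

For $x$ in column $a'+2+s$ with $1\le s\le R-2$, Lemma \ref{lem:cone} with
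$\varsigma=-1$ gives $|w(x)|\le\theta^s\|Av\|_{Q_s(x)}$. So $w$ is supported in
$Q_{L+R}\subset\Lambda$, and $\|w\|\le\theta^R\gamma$. The function $u=v-w$ is
therefore supported in $\Lambda$ and satisfies
\[
 Au=0\text{ off }Z,\qquad\|u\|\ge\tfrac12,\qquad\|Au\|\le2\theta^{R+1}\gamma .
\]
For each $x$ there is $s<R$ with $\Gamma^{1}_s(x)\subset Z$, so Lemma
\ref{lem:cone} also gives $\|u\|\le\theta^R(\|u\|_J+\|Au\|)$. It follows that
$\|u\|_J\ge\frac14\theta^{-R}$ and
$\|Au\|\le8\theta^{2R+1}\gamma\|u\|_J\le\varepsilon\|u\|_J$.
\end{proof}

The next claim is the heart of the proof. We write $V^x$ for the potential
obtained from $V$ by flipping the value at $x$.

\begin{cla}\label{cla:flip}
Let $0\le j\le J-\ell$ and $D\ge1$, and let $\mathcal B$ be a set of potentials
$V\in\mathcal G_a$ with $d_j(V)=d_{j+\ell}(V)=D$. For each $V_0\in\mathcal B$
there is a set $\Gamma\subset Q_{3L}\cap X_{j+1}\setminus X_{j+\ell}$ of
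$4\ell+2$ sites with the following property. If $V\in\mathcal B$ agrees with
$V_0$ off $X_{j+1}$, then for some $x\in\Gamma$ no member of $\mathcal B$ agrees
with $V^x$ off $X_{j+\ell}$.
\end{cla}

\begin{proof}[Proof of the claim]
By Claim \ref{cla:decay}, every $(j+\ell)$-quasimode $u$ of a potential
$W\in\mathcal B$ satisfies
\begin{equation}\label{eq:small}
 \|u\|_{j+1}\le\delta\|u\|_j,\qquad
 \|u\|_{j+\ell}\le\delta^\ell\|u\|_j,\qquad
 \|A_Wu\|\le\varepsilon\delta^\ell\|u\|_j .
\end{equation}

\medskip\noindent\textbf{Step 1: the choice of $\Gamma$.}
Take a $(j+\ell)$-quasimode $u_0$ of $V_0$ and a site $x_0\in X_j\cap\Lambda$
with $|u_0(x_0)|=\|u_0\|_j=1$. By \eqref{eq:small}, $x_0\notin X_{j+1}$, so
\[
 \ell+1<(J-j-1)\ell<\dist(x_0,Z)\le(J-j)\ell .
\]
Let $\varsigma$ point from $x_0$ toward a nearest column of $Z$, and put
$\Gamma=\Gamma^\varsigma_\ell(x_0)$. Moving $s\le\ell+1$ columns in this
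direction lowers the distance to $Z$ by exactly $s$. Hence
$\Gamma\subset X_{j+1}$, and both $\Gamma$ and $T^\varsigma_\ell(x_0)$ are
disjoint from $X_{j+3}\supset X_{j+\ell}$.

\medskip\noindent\textbf{Step 2: a quasimode of $V$ is not too small on $\Gamma$.}
Let $V\in\mathcal B$ agree with $V_0$ off $X_{j+1}$, and let $U$ be a
$D$-dimensional space of $(j+\ell)$-quasimodes of $V$. The function
$A_Vu_0=A_{V_0}u_0+(V-V_0)u_0$ vanishes off $X_{j+1}$, and
\[
 \|A_Vu_0\|\le(\varepsilon+\Vb)\|u_0\|_{j+1}\le\theta\delta\le\tfrac\varepsilon7 .
\]
Also $\|A_Vu\|\le\frac\varepsilon7\|u\|_j$ for $u\in U$, by \eqref{eq:small}.
Suppose that $|u(x_0)|\le\frac12\|u\|_j$ for all $u\in U$. Then Lemma
\ref{lem:enlarge}, with $X=X_j$ and with $1$ in place of $\beta$, shows that
$U+\R u_0$ is a $(D+1)$-dimensional space of $j$-quasimodes of $V$. This
contradicts $d_j(V)=D$.

So some $u\in U$ has $\|u\|_j=1$ and $|u(x_0)|>\frac12$. Since $A_Vu=0$ on
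$T^\varsigma_\ell(x_0)$, Lemma \ref{lem:cone} provides $x\in\Gamma$ with
\[
 |u(x)|\ge\tfrac12\theta^{-\ell}=\beta .
\]

\medskip\noindent\textbf{Step 3: flipping $x$.}
Suppose that $V'\in\mathcal B$ agrees with $V^x$ off $X_{j+\ell}$. Let $U'$ be a
$D$-dimensional space of $(j+\ell)$-quasimodes of $V'$, and let $u'\in U'$ with
$\|u'\|_j=1$. The symmetry of $\Delta$ gives
\[
 \sum_{y\in\Lambda}(V'-V)(y)\,u(y)u'(y)
 =\sum_{y\in\Lambda}\big(u(y)\,A_{V'}u'(y)-u'(y)\,A_Vu(y)\big).
\]
Off $X_{j+\ell}$, the only term that can be nonzero is the term $y=x$ on the
left. Bounding the terms on $X_{j+\ell}$ by \eqref{eq:small} and using
\eqref{eq:constants}, we get
\[
 \Vb|u(x)u'(x)|\le|\Lambda|(\Vb+2\varepsilon)\delta^{2\ell}\le\beta\delta^\ell .
\]
Thus $\Vb|u'(x)|\le\delta^\ell$. In particular $|u'(x)|\le\frac\beta2$.

This makes $u'$ an approximate solution for $V$ as well. Indeed,
$A_Vu'=A_{V'}u'+(V-V')u'$ vanishes off $\{x\}\cup X_{j+\ell}\subset X_j$. Its
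modulus is at most $\delta^\ell$ at $x$, and at most
$(\varepsilon+\Vb)\delta^\ell$ on $X_{j+\ell}$. Hence
$\|A_Vu'\|\le\theta\delta^\ell\le\frac{\beta\varepsilon}7$. By \eqref{eq:small}
we also have $\|A_Vu\|\le\frac{\beta\varepsilon}7$. Since $u'$ was any normalized
element of $U'$, Lemma \ref{lem:enlarge} applies to the operator $A_V$, the space
$U'$, the function $u$ and the site $x\in X_j$. It shows that $U'+\R u$ is a
$(D+1)$-dimensional space of $j$-quasimodes of $V$, again contradicting
$d_j(V)=D$.
\end{proof}

For $0\le i<\ell^3$ and $1\le D\le\ell^3$, let
\[
 \mathcal B_{i,D}=\{V\in\mathcal G_a:\ d_j(V)=D
 \text{ for all }i\ell^3\le j\le(i+1)\ell^3\}.
\]

\begin{cla}\label{cla:run}
$\Prob[\mathcal B_{i,D}]\le e^{-\ell/5}$.
\end{cla}

\begin{proof}[Proof of the claim]
Write $\mathcal B=\mathcal B_{i,D}$, and let $\mathcal B^j$ be the set of
potentials that agree off $X_j$ with some member of $\mathcal B$. Then
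$\mathcal B\subset\mathcal B^{j+1}\subset\mathcal B^j$. Fix $j$ with
$i\ell^3\le j\le(i+1)\ell^3-\ell$. The set $\mathcal B^{j+1}$ is a disjoint union
of classes
\[
 \mathcal C=\{W:\ W=V_0\text{ off }X_{j+1}\},\qquad V_0\in\mathcal B .
\]
Consider one class, and let $\Gamma$ be given by Claim \ref{cla:flip} for $V_0$.

Let $W\in\mathcal C\cap\mathcal B^{j+\ell}$, and choose $V\in\mathcal B$ equal to
$W$ off $X_{j+\ell}$. Then $V\in\mathcal C$, so Claim \ref{cla:flip} gives
$x\in\Gamma$ with $V^x\notin\mathcal B^{j+\ell}$. As $W^x=V^x$ off $X_{j+\ell}$
and $x\in X_{j+1}$, we have $W^x\in\mathcal C\setminus\mathcal B^{j+\ell}$. Each
flip preserves the measure, and therefore
\[
 \Prob[\mathcal C\cap\mathcal B^{j+\ell}]
 \le(4\ell+2)\,\Prob[\mathcal C\setminus\mathcal B^{j+\ell}].
\]
Summing over the classes gives
\[
 \Prob[\mathcal B^{j+\ell}]
 \le\Big(1-\frac1{4\ell+3}\Big)\Prob[\mathcal B^{j+1}]
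 \le\Big(1-\frac1{4\ell+3}\Big)\Prob[\mathcal B^{j}].
\]
We apply this for $j=i\ell^3+h\ell$ with $0\le h<\ell^2$, and obtain
$\Prob[\mathcal B]\le\exp(-\ell^2/(4\ell+3))\le e^{-\ell/5}$.
\end{proof}

On $\mathcal G_a\cap\Eres$, Claims \ref{cla:decay} and \ref{cla:start} give
$\ell^3\ge d_0\ge\dots\ge d_J\ge1$. This sequence drops fewer than $\ell^3$
times, so it is constant on one of the $\ell^3$ intervals
$[i\ell^3,(i+1)\ell^3]$. That is,
$\mathcal G_a\cap\Eres\subset\bigcup_{i,D}\mathcal B_{i,D}$. A union bound over
$a$, $i$ and $D$ gives
$\Prob[\Efew\cap\Eres]\le\ell^{17}e^{-\ell/5}\le e^{-\ell/6}$.
\end{proof}

\section{Larger scales}\label{sec:larger}
The induction needs one deterministic lemma and one counting lemma.

\begin{lemma}[Gluing lemma]\label{lem:gluing}
In the setting of Proposition \ref{prop:wegner}, if $V\in\Efew\setminus\Eres$,
then $0$ is $\big(L,(1-\ell^{-1})m\big)$-good.
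\end{lemma}

\begin{proof}
Take any $u$, and put
\[
 \eta=\|Au\|_{Q_L},\qquad b(t)=\|u\|_{Q_t},\qquad
 \tau=\theta^{-m\ell}\le\theta^{-2},\qquad h=\ell^{13}.
\]
Call $t\in\{0,\ell,2\ell,\dots,L-\ell\}$ \emph{clear} if $t\ge3h$ and every site
$y$ with $t-3h\le|y|\le t$ is $(\ell,m)$-good. Of the $\ell^{29}$ values of $t$,
at most $(\ell^3+1)(3\ell^{12}+1)\le\ell^{28}$ are not clear. We show that each
clear $t$ satisfies
\begin{equation}\label{eq:contract}
 b(t)\le\theta^{h}\eta+\tau\,b(t+\ell).
\end{equation}

For $t-3h\le|y|\le t$, goodness gives
\begin{equation}\label{eq:annulus}
 |u(y)|\le\theta^{\sqrt\ell}\eta+\tau\|u\|_{Q_\ell(y)} .
\end{equation}
So it remains to bound $b(\rho)$, where $\rho=t-h-1$. If
$|z|\in\{\rho,\rho+1\}$, then \eqref{eq:annulus} holds throughout
$Q_h(z)\subset Q_t$, and \eqref{eq:iterate} gives
\[
 |u(z)|\le M:=2\theta^{\sqrt\ell}\eta+\tau^{\ell^{12}}b(t).
\]
The function $v=u\mathbf 1_{Q_\rho}$ is supported in $Q_L$ and has
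$\|Av\|\le\eta+4M$. Since $\Eres$ fails and $\tau\le\theta^{-2}$,
\[
 b(\rho)=\|v\|\le\theta^{\ell^{12}}(\eta+4M)\le\theta^{h}\eta+\tau\,b(t).
\]
This proves \eqref{eq:contract}.

Using \eqref{eq:contract} when $t$ is clear and $b(t)\le b(t+\ell)$ when it is
not, we find
\[
 |u(0)|\le2\theta^h\eta+\tau^{\ell^{29}-\ell^{28}}b(L)
 \le\theta^{\sqrt L}\eta+\theta^{-(1-\ell^{-1})mL}\|u\|_{Q_L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that each site is $(\ell,m)$-bad with probability at most $q$, and that
$S\subset\Z^2$ is finite with $|S|q\le e^{-25}$. For $N\ge1$, the probability
that $S$ contains more than $N$ such sites is at most $e^{-N/\ell^2}$.
\end{lemma}

\begin{proof}
Since $|Q_{2\ell}|\le25\ell^2$, among more than $N$ bad sites we can greedily
select $K=\lceil N/(25\ell^2)\rceil$ with mutual distances greater than $2\ell$.
Sites this far apart are bad independently. The probability is therefore at most
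$(|S|q)^K\le e^{-N/\ell^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msa}]
Fix a large numerical constant $r$, and take $L_0$, $m_0$ and the $\lambda^{(i)}$
from Definition \ref{def:energies}. Let $m_{k+1}=(1-L_k^{-1})m_k$. Then
$m_k\ge\frac12m_0\ge\frac12L_k^{-1/4}$ for all $k$. For $\Vb$ and $\lambda$ as in
Proposition \ref{prop:initial}, we prove by induction that
\[
 \Prob\big[\text{$0$ is $(L_k,m_k)$-bad}\big]\le\exp\big(-L_k^{1/40}\big).
\]
This gives the theorem with $m=\frac12m_0$.

The case $k=0$ is Proposition \ref{prop:initial}. Assume the bound for $k$, and
let $\ell=L_k$ and $L=L_{k+1}$. Define $\Efew$ and $\Eres$ with the rate $m_k$.
As $\ell\ge r^5$ is large, $|Q_{2L}|\exp(-\ell^{1/40})\le e^{-25}$, and Lemma
\ref{lem:count} with $N=\ell^3$ gives $\Prob[\Efew^{\,c}]\le e^{-\ell}$. By Lemma
\ref{lem:gluing} and Proposition \ref{prop:wegner}, the origin is
$(L,m_{k+1})$-bad with probability at most
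\[
 \Prob[\Efew^{\,c}]+\Prob[\Efew\cap\Eres]\le e^{-\ell}+e^{-\ell/6}
 \le\exp(-\ell^{3/4})=\exp(-L^{1/40}).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:energy}}\label{sec:energy}
We combine two known devices. A good annulus around the origin places the energy
near an eigenvalue of a finite box, as in \cite[Section 7]{BK}, and those
eigenvalues are independent of the potential farther out, as in \cite{FMSS,vDK}.
The strength of \eqref{eq:msa} lets us finish with union bounds.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Write $L=L_k$, and let good and bad refer to $(L,m)$. Let $\mathcal N_k$ be a
maximal $\theta^{-L}$-separated subset of $I$. It has at most $9\theta^L$ points,
and each point of $I$ is within $\theta^{-L}$ of one of them. For each eigenvalue
of $H_{Q_{L^5}}$ select the nearest point of $\mathcal N_k$, the smaller one in
case of a tie, and call the set of selected points $\mathcal N_k'$. Consider the
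following statements.
\begin{enumerate}
\item[(a)] For each $\mu\in\mathcal N_k$, at most $L^4$ sites of $Q_{L^5}$ are
bad at $\mu$.
\item[(b)] For each $\mu\in\mathcal N_k'$, every site $y$ with
$2L^5\le|y|\le6L^{150}$ is good at $\mu$.
\end{enumerate}
For large $k$, Lemma \ref{lem:count} shows that (a) fails with probability at
most $9\theta^Le^{-L^2}$. The set $\mathcal N_k'$ depends only on $V|_{Q_{L^5}}$,
and the boxes $Q_L(y)$ in (b) are disjoint from $Q_{L^5}$. Conditioning on
$V|_{Q_{L^5}}$, we see that (b) fails with probability at most
$|Q_{L^5}|\,|Q_{6L^{150}}|\exp(-L^{1/40})$. By the Borel--Cantelli lemma, almost
surely (a) and (b) hold for all large $k$. Fix such a potential.

Let $\lambda\in I$, and let $u\ne0$ be a polynomially bounded solution of
$Hu=\lambda u$. From now on $k$ is large, depending also on $u$, and $C$ denotes
constants independent of $k$. If $y$ is good at $\mu$, then \eqref{eq:good} gives
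\begin{equation}\label{eq:shift}
 |u(y)|\le\big(\theta^{\sqrt L}|\lambda-\mu|+\theta^{-mL}\big)\|u\|_{Q_L(y)} .
\end{equation}

Choose $\mu\in\mathcal N_k$ with $|\lambda-\mu|\le\theta^{-L}$. By (a), there is
an integer $\rho\in[L,L^5)$ such that all sites with $|y|\in\{\rho,\rho+1\}$ are
good at $\mu$. At these sites \eqref{eq:shift} gives
$|u(y)|\le L^C\theta^{-mL}$. Hence $v=u\mathbf 1_{Q_\rho}$ satisfies
\[
 \|(H_{Q_{L^5}}-\lambda)v\|_{\ell^2}\le L^C\theta^{-mL},
 \qquad\|v\|_{\ell^2}\ge\|u\|_{Q_L}\ge C^{-1}.
\]
So $H_{Q_{L^5}}$ has an eigenvalue $\nu$ with $|\nu-\lambda|\le\theta^{-mL/2}$.
The point $\mu'\in\mathcal N_k'$ selected for $\nu$ has
$|\mu'-\nu|\le|\mu-\nu|$, and thus $|\mu'-\lambda|\le3\theta^{-mL/2}$. By (b) and
\eqref{eq:shift} at $\mu'$,
\[
 |u(y)|\le\theta^{-mL/3}\|u\|_{Q_L(y)}
 \qquad\text{whenever }2L^5\le|y|\le6L^{150}.
\]
Now let $4L_k^5\le|x|\le4L_{k+1}^5=4L^{150}$. Applying \eqref{eq:iterate} with
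$B=0$, $s=L$ and $N=\lfloor|x|/(2L)\rfloor\ge|x|/(3L)$, we obtain
\[
 |u(x)|\le\theta^{-m|x|/9}\|u\|_{Q_{2|x|}}\le C(1+|x|)^C\theta^{-m|x|/9}.
\]
As $k$ varies, these ranges cover all but finitely many $x$, and the proposition
follows.
\end{proof}

\end{document}
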